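\documentclass[hidelinks,12pt]{article}
\usepackage[letterpaper,margin=1.25in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[sc]{mathpazo}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\newcommand{\CS}{\mathrm{CS}}
\newcommand{\CSmin}{\underline{\Delta\mathrm{CS}}}
\newcommand{\CSmax}{\overline{\Delta\mathrm{CS}}}
\newcommand{\Rmin}{\underline{R}}

\title{\textbf{Revealed Consumer Welfare Across Arbitrary Market Segmentations}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A monopolist serves one market at several dates, segmenting it differently each time, and only prices and sales are recorded. \citet{TV} find the testable implications of this model, and sharp bounds on the change in consumer surplus, when there are two dates and the first has a uniform price. We remove both restrictions. A dataset is rationalizable exactly when one inequality per observation holds. Between any two dates, the sharp welfare bounds are the values of explicit finite concave programs. Measured from a date of lowest revenue, the upper bound has a closed form. The lower bound provably has none, even with two dates.
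\end{abstract}

\newpage
\section{Introduction}

A firm that personalizes prices seldom moves once from a single price to many. More often it starts with a few discounts, adopts a finer pricing rule, and later replaces that rule with another. A regulator who wants to evaluate one of these changes may hold a long record of transactions in which no date has a uniform price. What does such a record say about consumer welfare when both demand and the firm's information are unknown?

\citet{TV} pose this question for two dates, with a uniform price at the first. They characterize the data that revenue maximization can produce, and they compute the smallest and largest change in consumer surplus compatible with those data. Their arguments are anchored at the uniform price, where aggregate demand is observed. They sort the segments into those priced above and below it, and then allocate the known quantity between the two groups.

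This paper answers the question for any number of dates and any segmentation at each date. In that setting aggregate demand need not be observed at any price, and segments at different dates cannot be matched with one another. We get around both problems by eliminating the segments. A demand curve can be split so as to reproduce one date's observations if and only if it respects a revenue ceiling and falls by enough over every interval of prices. Four results follow.

First, rationalizability has a simple test (Theorem~\ref{thm:rat}). Every date gives a floor and a ceiling for the revenue from the best uniform price. The data are rationalizable if and only if no floor exceeds any ceiling, and a unit-elastic demand then explains all dates at once.

Second, we give a closed form for the largest gain in consumer surplus relative to a date of lowest revenue (Theorem~\ref{thm:closed}). A date with a uniform price always has the lowest revenue, so this extends the upper bound of \citet{TV}. The formula uses all dates, and a third date can settle the sign of a change that two dates leave open.

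Third, we determine the identified set for the change in consumer surplus between \emph{any} two dates (Theorem~\ref{thm:general}). Each endpoint is the value of a concave program with three variables per observed price. The reduction is exact.

Fourth, one might hope that this program always has a closed-form solution, as it does in the setting of \citet{TV}. It does not (Theorem~\ref{thm:noform}). With two prices at the first date and six at the second, the sharp lower bound can fail to be an elementary function of the data.

\paragraph{Related Literature} The closest work is \citet{TV}, from whom we take the model and the strategy of bounding demand by iso-revenue curves and then attaining the bound. Their Theorem~1 is a special case of our Theorem~\ref{thm:rat}, and the bound in their Theorem~3 is a special case of our Theorem~\ref{thm:closed}. The bound in their Theorem~2 is the value of the program in our Theorem~\ref{thm:general} in their setting; we do not rederive their formula for it. Earlier welfare tests based on prices and quantities include \citet{Sch} and \citet{Var}. The revealed-preference method goes back to \citet{Afr}, and \citet{CDFQ} apply it to firms.

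\citet{BBM} describe the surplus pairs that segmentation of a known market can produce. Unit-elastic, or equal-revenue, demand is central to their work, to \citet{RS} and \citet{CSz}, and to \citet{Tek}, who lets the market vary but uses no transaction data. \citet{DELZ} ask which distributions of actions are consistent with a given prior under some information structure. Our Proposition~\ref{prop:split} answers a question of that kind for a monopolist whose sales are also observed. \citet{STZ} obtain identified sets that are robust to the information structure in auctions.

Two tools come from other fields. The interval inequalities in Proposition~\ref{prop:split} are the analogue of the feasibility condition for scheduling with deadlines \citep{Horn}. We prove their sufficiency by the earliest-deadline-first rule, written as an iterated Skorokhod reflection as in \citet{ABKR}. Theorem~\ref{thm:noform} uses the monodromy obstruction to solvability by quadratures \citep{Kho}.

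\section{Model}

A monopolist with zero marginal cost sells one good at dates $t\in\{0,\dots,T\}$. Costs are introduced in Section~\ref{sec:costs}. At date $t$ the market is divided into a finite, nonempty set of segments $J_t$. The index sets $J_t$ are disjoint, and no relation between the segmentations at different dates is assumed. The dataset $\mathbf O$ lists a price $p_j>0$ and a quantity $q_j>0$ for each segment. Write
\[
R_j:=p_jq_j,\qquad R^t:=\sum_{j\in J_t}R_j,\qquad Q^t:=\sum_{j\in J_t}q_j,\qquad \Rmin:=\min_t R^t .
\]
Let $\pi_1<\dots<\pi_K$ be the distinct prices observed at any date, and put $\pi_0:=0$ and $\pi_{K+1}:=\infty$. By convention $1/\infty=0$, and every curve takes the value $0$ at $\infty$.

Following \citet{TV}, a family $\mathbf D=(D,\{D_j\})$ of functions from $(0,\infty)$ to $\mathbb R_+$ is \textbf{feasible} if it has three properties.
\begin{enumerate}
\item \textbf{Consistency.} Each $D_j$ is non-increasing and $D_j(p_j)=q_j$.
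\item \textbf{Aggregation.} $D=\sum_{j\in J_t}D_j$ at every date $t$.
\item \textbf{Optimality.} $pD_j(p)\le R_j$ for all $j$ and $p$.
\end{enumerate}
The dataset is \textbf{rationalizable} if a feasible family exists. Their model is the case $T=1$, $|J_0|=1$.

Consumer surplus at date $t$ is $\sum_{j\in J_t}\int_{p_j}^\infty D_j(p)\,dp$. The part that comes from prices above $\pi_K$ is the same at all dates, so the change from date $s$ to date $t\ne s$ is
\[
\Delta\CS_{st}:=\sum_{j\in J_t}\int_{p_j}^{\pi_K}D_j(p)\,dp-\sum_{j\in J_s}\int_{p_j}^{\pi_K}D_j(p)\,dp .
\]
Let $\CSmax_{st}$ and $\CSmin_{st}=-\CSmax_{ts}$ be its supremum and infimum over feasible families.\footnote{Setting all curves to zero above $\pi_K$ and making them constant on $(0,\pi_1]$ preserves feasibility and $\Delta\CS_{st}$. Requiring bounded demand or finite surplus would therefore not change rationalizability or the bounds.}

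It helps to separate the consumers who buy from those who do not. Define
\[
B_t(p):=\sum_{j\in J_t}\min\{D_j(p),q_j\},\qquad N_t(p):=D(p)-B_t(p).
\]
These are the masses of date-$t$ \textbf{buyers} and \textbf{non-buyers} who value the good at $p$ or more. We have $\int_0^{\pi_K}\min\{D_j,q_j\}=R_j+\int_{p_j}^{\pi_K}D_j$, and $B_t=Q^t$ on $(0,\pi_1]$. Since $B_t-B_s=N_s-N_t$, it follows that
\begin{equation}\label{eq:dcs}
\Delta\CS_{st}=C_{st}+\int_{\pi_1}^{\pi_K}\bigl(N_s(p)-N_t(p)\bigr)dp,
\qquad C_{st}:=R^s-R^t+\pi_1(Q^t-Q^s).
\end{equation}
The constant $C_{st}$ is observed, so only the integral has to be bounded.

\section{Rationalizability}

We first treat one date in isolation. Optimality caps the buyers and the non-buyers of segment $j$ at, respectively,
\[
u_j(p):=\min\{q_j,R_j/p\},\qquad v_j(p):=(R_j/p-q_j)_+ .
\]
Let $U_t$ and $V_t$ be the sums of these caps over $J_t$, so that $U_t(p)+V_t(p)=R^t/p$.

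Optimality also has a less obvious consequence. If $p_j\ge a$, all $q_j$ buyers in segment $j$ value the good at $a$ or more, and at most $u_j(b)$ of them value it at $b$ or more. The mass of consumers with values in $[a,b)$ is therefore at least
\[
g_t(a,b):=\sum_{j\in J_t:\,p_j\ge a}\bigl(q_j-u_j(b)\bigr)
=\sum_{j\in J_t:\,a\le p_j<b}R_j\Bigl(\frac1{p_j}-\frac1b\Bigr).
\]
Say that a function $F$ \textbf{covers} date $t$ if
\[
F(a)-F(b)\ge g_t(a,b)\qquad\text{for all }0<a<b\le\infty .
\]
Such a function is nonnegative and non-increasing. A \textbf{split} of $D$ at date $t$ is a collection $\{D_j\}_{j\in J_t}$ that sums to $D$ and satisfies consistency and optimality.

\begin{proposition}[Splitting a market]\label{prop:split}
Fix a date $t$.
\begin{enumerate}
\item[(i)] $D$ has a split at date $t$ if and only if it covers date $t$ and $D\le U_t+V_t$. In that case there is a split with
$N_t(p)=\sup_{b\ge p}\,\bigl(D(b)-U_t(b)\bigr)_+$.
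\item[(ii)] Functions $B$ and $N$ are the buyer and non-buyer curves of a split of $B+N$ if and only if $B$ covers date $t$, $B\le Q^t$, $N$ is non-increasing, and $0\le N\le V_t$.
\end{enumerate}
\end{proposition}

Dates are linked only through $D$. An aggregate demand is thus feasible exactly when it covers every date and lies below $\Rmin/p$. To see when such a demand exists, let $S_t(p):=\sum_{j\in J_t:\,p_j\ge p}q_j$ be the quantity sold at prices of $p$ or more. A uniform price $p$ would have earned at least $pS_t(p)$, and it could not have earned more than the firm did at any date. This gives the necessary condition
\begin{equation}\label{eq:test}
p_jS_t(p_j)\le\Rmin\qquad\text{for every date $t$ and every }j\in J_t .
\end{equation}

\begin{theorem}[Rationalizability]\label{thm:rat}
The dataset $\mathbf O$ is rationalizable if and only if \eqref{eq:test} holds. In that case $D(p)=\Rmin/p$ is a feasible aggregate demand.
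\end{theorem}

Suppose that date $s$ has a uniform price. Then \eqref{eq:test} at that date says that $R^s=\Rmin$. With only one other date, this is the Blackwell inequality of \citet{TV}, and the remaining inequalities are their other $n$ conditions. Theorem~\ref{thm:rat} also shows that a dataset is rationalizable whenever each pair of its dates is. In contrast with consumer theory, longer cycles reveal no further violations.

Dates do interact in what they reveal about demand, because disjoint price intervals can be governed by different dates. Set $d_{K+1}:=0$ and, for $k=K,\dots,1$,
\begin{equation}\label{eq:d}
d_k:=\max_{t}\ \max_{k<l\le K+1}\ \bigl\{g_t(\pi_k,\pi_l)+d_l\bigr\}.
\end{equation}
Let $\underline D$ be the step function equal to $d_k$ on $(\pi_{k-1},\pi_k]$.

\begin{proposition}[Least demand]\label{prop:least}
$\underline D$ is the pointwise smallest function that covers every date. If $\mathbf O$ is rationalizable, then $\underline D$ and $\Rmin/p$ are the smallest and the largest feasible aggregate demands.
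\end{proposition}

\section{The Case of a Lowest-Revenue Baseline}

We begin the welfare analysis with the bound that has a closed form. It applies when the baseline date $s$ has $R^s=\Rmin$. This is so if $s$ has a uniform price, or if every other date refines the segmentation used at $s$. With two dates, one of them always qualifies.

\subsection{The upper bound}

By \eqref{eq:dcs}, consumers gain most when many high-value consumers go unserved at date $s$ and few do at date $t$. The non-buyers at date $s$ are capped by $V_s$. Let $r_s(p):=\sum_{j\in J_s:\,p_j\ge p}R_j$, and define
\begin{align*}
\underline N_t(p)&:=\max_{k:\,\pi_k\ge p}\bigl\{d_k-U_t(\pi_k)\bigr\},\\
D^*_s(p)&:=\max_{k:\,\pi_k\ge p}\Bigl\{d_k+r_s(p)\Bigl(\frac1p-\frac1{\pi_k}\Bigr)\Bigr\},
\end{align*}
where both maxima include $k=K+1$. The first curve counts consumers who cannot be served at date $t$ in any rationalization. The second is the demand that is needed if the non-buyers at date $s$ are to reach their cap.

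\begin{theorem}[Closed-form upper bound]\label{thm:closed}
Let $\mathbf O$ be rationalizable and $s\ne t$. Then
\begin{equation}\label{eq:closed}
\CSmax_{st}\le C_{st}+\int_{\pi_1}^{\pi_K}\Bigl[V_s(p)-\max\bigl\{\underline N_t(p),\,D^*_s(p)-U_t(p)\bigr\}\Bigr]dp .
\end{equation}
If $R^s=\Rmin$, equality holds, and a single feasible family with aggregate demand $D^*_s$ attains the bound for all $t\ne s$ simultaneously.
\end{theorem}

Between consecutive observed prices, the integrand is the smaller of two functions of the form $\alpha+\beta/p$. The bound is thus a finite sum of rational and logarithmic terms. The other dates enter only through the numbers $d_k$. The inequality holds for every pair of dates, so a negative right-hand side always certifies that consumers lost between $s$ and $t$. Exchanging $s$ and $t$ gives a certificate of gains.

\subsection{Examples}

\paragraph{Example 1 (A Third Date Reveals a Loss).} Let the price-quantity pairs be $(2,30)$ at date $0$, and $(1,32)$ and $(7,4)$ at date $1$. From these two dates, Proposition~2 of \citet{TV} gives $\CSmax_{01}=32\log2-20\approx2.18$, so consumers may have gained.

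Now add a date $2$ with observations $(1,20)$ and $(4,15)$. Condition \eqref{eq:test} still holds, and $\underline D$ equals $30$, $15$ and $4$ at the prices $2$, $4$ and $7$. The integrand in \eqref{eq:closed} is $32/p-26$ on $(1,2]$, $-3$ on $(2,4]$, and $0$ on $(4,7]$. Since $C_{01}=6$,
\[
\CSmax_{01}=32\log2-26\approx-3.82<0 .
\]
The third date shows that $15$ consumers value the good at $4$ or more, and at most $U_1(4)=12$ of them can have been served at date $1$. \hfill$\square$

\paragraph{Example 2 (No Uniform Price).} For $0<\varepsilon<50$, let $\mathbf O_\varepsilon$ be
\[
\begin{array}{ll}
\text{date }0: & (1,60),\ (6,10),\\[2pt]
\text{date }1: & (1,80-\varepsilon),\ (2,10),\ (3,5),\ (4,3),\ (5,2),\ (6,20).
\end{array}
\]
Here $R^0=\Rmin=120$, $R^1=257-\varepsilon$ and $C_{01}=-87$, and \eqref{eq:test} holds. On $(1,6]$ one finds $\underline D=S_1$, $D^*_0=10+60/p\le U_1$, $\underline N_1=0$ and $V_0=60/p-10$. Hence
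\[
\CSmax_{01}=60\log6-137\approx-29.49<0 .
\]
Consumers must have lost from the change, although total output rose. \hfill$\square$

\section{General Bounds on Consumer Surplus}

When $R^s>\Rmin$, the curve $D^*_s$ may break through the ceiling $\Rmin/p$. The non-buyers at date $s$ then become a scarce resource to be allocated across prices. We show that this allocation problem is finite-dimensional.

\subsection{Sharp bounds for any two dates}

The unknowns are the values $y_k$, $n_k$ and $m_k$ of $D$, $N_s$ and $N_t$ at $\pi_k$, with $y_{K+1}=n_{K+1}=m_{K+1}=0$. Let $\mathcal P_{st}\subset\mathbb R^{3K}$ be the polytope on which $y_1-n_1\le Q^s$ and, for all $1\le k<l\le K+1$ and all dates $\tau$,
\begin{align}
&y_k\le\Rmin/\pi_k, && y_k-y_l\ge g_\tau(\pi_k,\pi_l),\label{eq:P1}\\
&n_{k+1}\le n_k\le V_s(\pi_k), && (y_k-n_k)-(y_l-n_l)\ge g_s(\pi_k,\pi_l),\label{eq:P2}\\
&m_{k+1}\le m_k\le V_t(\pi_k), && y_k-m_k\le U_t(\pi_k).\label{eq:P3}
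\end{align}
For $2\le k\le K$ and $p\in(\pi_{k-1},\pi_k]$, define
\begin{align*}
\bar y_k(p)&:=\min\Bigl\{\frac{\Rmin}{p},\ \min_{\tau}\min_{l<k}\bigl[y_l-g_\tau(\pi_l,p)\bigr]\Bigr\},\\
h_k(p)&:=\min\bigl\{n_{k-1}-m_k,\ \ V_s(p)-m_k,\\
&\hspace{2cm} U_t(p)-y_k+n_k,\ \ \bar y_k(p)-y_k+n_k-m_k\bigr\}.
\end{align*}
The four terms of $h_k$ bound $N_s(p)-N_t(p)$. In order, they come from the monotonicity of $N_s$, the cap on non-buyers at $s$, the cap on buyers at $t$, and the cap $\bar y_k$ that all dates together place on aggregate demand.

\begin{theorem}[Sharp bounds]\label{thm:general}
Let $\mathbf O$ be rationalizable and $s\ne t$. Then
\begin{equation}\label{eq:program}
\CSmax_{st}=C_{st}+\max_{(y,n,m)\in\mathcal P_{st}}\ \sum_{k=2}^K\int_{\pi_{k-1}}^{\pi_k}h_k(p)\,dp ,
\end{equation}
and the objective is concave. The values of $\Delta\CS_{st}$ generated by feasible families form exactly the closed interval $[-\CSmax_{ts},\ \CSmax_{st}]$.
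\end{theorem}

Each $h_k$ is a minimum of finitely many functions $\alpha+\beta/p$, so the objective can be evaluated without numerical integration. The theorem gives necessary and sufficient conditions for the data to sign a welfare change. Consumers are revealed to gain if and only if $\CSmax_{ts}<0$, and to lose if and only if $\CSmax_{st}<0$.

\subsection{The lower bound has no closed form}

Call a real function of one variable \textbf{elementary} if it is built from the variable and constants by finitely many arithmetic operations, radicals, exponentials, logarithms, maxima and minima. The bounds of \citet{TV} are formulas of this kind, and so is \eqref{eq:closed}. No such formula can replace \eqref{eq:program}.

\begin{theorem}[No closed form]\label{thm:noform}
For the dataset $\mathbf O_\varepsilon$ of Example 2,
\begin{equation}\label{eq:quintic}
\CSmin_{01}=-\min_{0\le\lambda\le1}\Bigl\{(87+\varepsilon)\lambda+60\sum_{k=1}^5\log\frac{k+1}{k+\lambda}\Bigr\}.
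\end{equation}
This function of $\varepsilon$ is not elementary on any open subinterval of $(0,50)$.
\end{theorem}

In this dataset, the revenue ceiling leaves room for only $\varepsilon$ non-buyers at date $1$ with values of $1$ or more. The worst case spreads them over five price intervals so that the marginal loss $\lambda$ is the same in each. The resulting equation for $\lambda$ is a quintic that cannot be solved by radicals.

\subsection{Marginal costs and scope}\label{sec:costs}

A common marginal cost $c\in[0,\pi_1)$ amounts to subtracting $c$ from every price. By Theorem~\ref{thm:rat}, the data are rationalizable with cost $c$ if and only if
\[
(p_j-c)S_t(p_j)\le R^s-cQ^s\qquad\text{for all dates $s,t$ and all }j\in J_t .
\]
These inequalities are linear in $c$. When the cost is unknown, its identified set is therefore an explicit interval, and the identified set for $\Delta\CS_{st}$ is the union over that interval of the sets in Theorem~\ref{thm:general}.

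Known costs $c_j\in[0,p_j)$ that vary across segments and dates can also be handled. In the definitions of $u_j$ and $v_j$, replace $R_j/p$ by $\kappa_j(p):=(p_j-c_j)q_j/(p-c_j)$, read as $+\infty$ for $p\le c_j$. Define $g_t$ by the first of its two expressions, and replace $\Rmin/p$ by $\min_t\sum_{j\in J_t}\kappa_j(p)$. The proofs of Proposition~\ref{prop:split}, of the first claim of Proposition~\ref{prop:least}, and of \eqref{eq:program} use only that each $\kappa_j$ is non-increasing, equals $q_j$ at $p_j$, and vanishes at $\infty$. The data are thus rationalizable if and only if $d_k\le\min_t\sum_{j\in J_t}\kappa_j(\pi_k)$ for all $k\le K$, and \eqref{eq:program} holds with a supremum in place of the maximum. We do not claim Theorems~\ref{thm:rat} and~\ref{thm:closed} in this case.

Theorem~\ref{thm:general} compares two dates at a time, using the data from all of them. Proposition~\ref{prop:split}(ii) and \eqref{eq:dcs} describe the joint identified set for all dates by linear inequalities on curves, but we have not reduced that set to finitely many variables. Nor do we study the further restrictions that arise if the segmentations are known to be nested.

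\appendix
\section*{Appendix: Proofs}

We use three properties of $g_t(a,b)$ throughout. It is nonnegative and non-decreasing in $b$. It vanishes when no date-$t$ price lies in $[a,b)$. Finally, $g_t(a,b)=g_t(\pi_k,b)$ when $\pi_{k-1}<a\le\pi_k\le b$.

\subsection*{Proof of Proposition~\ref{prop:split}}

\paragraph{Step 1. Necessity.} Given a split, put $\beta_j:=\min\{D_j,q_j\}$ and $\nu_j:=(D_j-q_j)_+$. Both are non-increasing, $\beta_j\le u_j$, $\nu_j\le v_j$, and $\beta_j=q_j$ on $(0,p_j]$. For $a<b$, the difference $\beta_j(a)-\beta_j(b)$ is nonnegative, and it is at least $q_j-u_j(b)$ if $p_j\ge a$. Summing over $J_t$ shows that $B_t$ covers date $t$, that $B_t\le U_t\le Q^t$, and that $N_t$ is non-increasing with $0\le N_t\le V_t$. Hence $D=B_t+N_t$ also covers date $t$, and $D\le U_t+V_t$.

\paragraph{Step 2. Cutting a curve under a cap.} For nonnegative, non-increasing $F$ and $w$, where $w$ may take the value $+\infty$, define
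\[
\rho_wF(p):=\sup_{b\ge p}\,\bigl(F(b)-w(b)\bigr)_+ .
\]
This function is non-increasing, and $(F-w)_+\le\rho_wF\le F$. So the piece cut off, $F-\rho_wF$, lies between $0$ and $w$. That piece is also non-increasing. Indeed, if $a\le b<p$, then
\[
F(b)-w(b)\le F(a)-w(p)\le F(a)-F(p)+\rho_wF(p),
\]
which gives $\rho_wF(a)\le F(a)-F(p)+\rho_wF(p)$.

Successive cuts compose. For a second cap $w'$ of the same kind,
\begin{equation}\label{eq:compose}
\rho_{w'}\rho_wF(p)=\sup_{p\le b\le b'}\bigl(F(b')-w(b')-w'(b)\bigr)_+=\rho_{w+w'}F(p),
\end{equation}
because $w'$ is non-increasing and so $b=b'$ is the best choice of $b$.

\paragraph{Step 3. Assigning the buyers.} Let $F$ cover date $t$. Let $i$ be a segment in $J_t$ with the highest price, and put $F':=\rho_{u_i}F$ and $\beta_i:=F-F'$.

For every $b\in[p_i,\infty]$, covering gives $F(p_i)-F(b)\ge q_i-u_i(b)$. Thus $F'(p_i)\le F(p_i)-q_i$, that is, $\beta_i(p_i)\ge q_i$. Since $\beta_i$ is non-increasing and $\beta_i\le u_i\le q_i$, we get $\beta_i=q_i$ on $(0,p_i]$.

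Let $g'$ be defined like $g_t$ but without segment $i$. We claim that $F'(a)-F'(b)\ge g'(a,b)$ for all $a<b$. If $a>p_i$, then $g'(a,b)=0$ and the claim follows from monotonicity. If $a\le p_i$, then $F'(a)=F(a)-q_i$, and for each $b'\in[b,\infty]$,
\[
F'(a)-\bigl(F(b')-u_i(b')\bigr)\ge g_t(a,b')-\bigl(q_i-u_i(b')\bigr)=g'(a,b')\ge g'(a,b).
\]
The supremum of $F(b')-u_i(b')$ over $b'\in[b,\infty]$ is $F'(b)$, which proves the claim.

We can therefore repeat the argument with $F'$ and the remaining segments. By \eqref{eq:compose}, we end with
\begin{equation}\label{eq:peel}
F=\sum_{j\in J_t}\beta_j+\rho_{U_t}F,
\end{equation}
where each $\beta_j$ is non-increasing, $0\le\beta_j\le u_j$, and $\beta_j=q_j$ on $(0,p_j]$.

\paragraph{Step 4. Assigning the non-buyers.} Let $N$ be non-increasing with $0\le N\le V_t$. Cut it successively under the caps $v_j$, $j\in J_t$. The remainder is $\rho_{V_t}N=0$, so $N=\sum_j\nu_j$ with $\nu_j$ non-increasing and $0\le\nu_j\le v_j$.

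Take the $\beta_j$ from Step 3 and set $D_j:=\beta_j+\nu_j$. Then $D_j$ is non-increasing, and $D_j\le u_j+v_j$, which is optimality. Since $\beta_j=q_j$ on $(0,p_j]$ and $\nu_j=0$ on $[p_j,\infty)$, we have $D_j(p_j)=q_j$ and $\min\{D_j,q_j\}=\beta_j$.

For (i), apply this construction with $F=D$ and $N=\rho_{U_t}D$. Here $N\le V_t$ because $D-U_t\le V_t$ and $V_t$ is non-increasing. For (ii), apply it with $F=B$ and the given $N$. For $a<\min\{b,\pi_1\}$, covering yields $B(b)\le Q^t-g_t(a,b)=U_t(b)$, so the remainder in \eqref{eq:peel} is zero. \hfill$\blacksquare$

\subsection*{Proof of Theorem~\ref{thm:rat}}

A feasible $D$ satisfies $S_t(p)\le D(p)\le\Rmin/p$, which gives \eqref{eq:test}. Conversely, assume \eqref{eq:test}. Then $aS_t(a)\le\Rmin$ for every $a>0$, since either $S_t(a)=0$ or $a$ can be raised to the nearest date-$t$ price without changing $S_t(a)$. For $a<b\le\infty$,
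\[
g_t(a,b)=\sum_{j\in J_t:\,p_j\ge a}q_j\Bigl(1-\frac{p_j}b\Bigr)_+\le\Bigl(1-\frac ab\Bigr)S_t(a)\le\frac{\Rmin}a-\frac{\Rmin}b .
\]
So $\Rmin/p$ covers every date. It also lies below $R^t/p=U_t+V_t$. By Proposition~\ref{prop:split}(i), it has a split at every date. \hfill$\blacksquare$

\subsection*{Proof of Proposition~\ref{prop:least}}

We first record a fact that is used again below.

\medskip\noindent\emph{Step functions.} If $f_{K+1}=0$ and $f_k-f_l\ge g_t(\pi_k,\pi_l)$ for all $k<l$, then the function equal to $f_k$ on $(\pi_{k-1},\pi_k]$ covers date $t$.

\medskip\noindent To see this, take $a<b$ with $a\in(\pi_{k-1},\pi_k]$ and $b\in(\pi_{l-1},\pi_l]$. If $k=l$, then $g_t(a,b)=0$. Otherwise $g_t(a,b)=g_t(\pi_k,b)\le g_t(\pi_k,\pi_l)$.

By this fact and \eqref{eq:d}, $\underline D$ covers every date. If $F$ covers every date, backward induction on $k$ gives $F(\pi_k)\ge d_k$, and monotonicity then gives $F\ge\underline D$. When $\mathbf O$ is rationalizable, $\Rmin/p$ is feasible and covers every date, so $\underline D\le\Rmin/p$. By Proposition~\ref{prop:split}(i), $\underline D$ is feasible and every feasible $D$ lies between these two curves. \hfill$\blacksquare$

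\subsection*{Proof of Theorem~\ref{thm:closed}}

Write $D^*$ for $D^*_s$. Summing over the segments of date $s$ with $p_j\ge a$ gives the identity
\begin{equation}\label{eq:identity}
g_s(a,b)+V_s(a)-V_s(b)=r_s(a)\Bigl(\frac1a-\frac1b\Bigr),\qquad a\le b\le\infty .
\end{equation}

\paragraph{Step 1. The bound.} Fix a feasible family, a price $p$, and $k$ with $\pi_k\ge p$. We have $N_t(p)\ge N_t(\pi_k)\ge d_k-U_t(\pi_k)$ and $N_s\le V_s$. Hence $N_s-N_t\le V_s-\underline N_t$.

Next, $B_s$ covers date $s$ and $B_s(\pi_k)\ge d_k-V_s(\pi_k)$. By \eqref{eq:identity},
\[
B_s(p)\ge d_k-V_s(\pi_k)+g_s(p,\pi_k)=d_k+r_s(p)\Bigl(\frac1p-\frac1{\pi_k}\Bigr)-V_s(p).
\]
So $B_s\ge D^*-V_s$, and $N_s-N_t=B_t-B_s\le V_s-(D^*-U_t)$. These two bounds and \eqref{eq:dcs} give \eqref{eq:closed}.

\paragraph{Step 2. $D^*$ is feasible.} From now on assume $R^s=\Rmin$. Since $d_k\le\Rmin/\pi_k$ and $r_s\le\Rmin$, we have $D^*\le\Rmin/p$. Clearly $D^*\ge\underline D$.

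Fix $a<b\le\infty$ and put $r:=r_s(b)\le r_s(a)$. Choose $k$ with $\pi_k\ge b$ such that
\begin{equation}\label{eq:argmax}
D^*(b)=d_k+r\Bigl(\frac1b-\frac1{\pi_k}\Bigr).
\end{equation}
Using the same $k$ in the maximum that defines $D^*(a)$ gives
\begin{equation}\label{eq:slope}
D^*(a)-D^*(b)\ge r_s(a)\Bigl(\frac1a-\frac1b\Bigr).
\end{equation}
Fix a date $\tau$, and let $\sigma$ be the sum of $R_j$ over $j\in J_\tau$ with $a\le p_j<b$. If $\sigma\le r$, then $g_\tau(a,b)\le\sigma(1/a-1/b)\le D^*(a)-D^*(b)$ by \eqref{eq:slope}. If $\sigma>r$, we use instead that $\underline D$ covers date $\tau$:
\begin{align*}
D^*(a)\ge\underline D(a)&\ge d_k+g_\tau(a,\pi_k)\\
&\ge d_k+g_\tau(a,b)+\sigma\Bigl(\frac1b-\frac1{\pi_k}\Bigr)\ge D^*(b)+g_\tau(a,b).
\end{align*}
Thus $D^*$ covers every date, and it is feasible.

\paragraph{Step 3. Attaining the bound.} By \eqref{eq:identity} and \eqref{eq:slope}, $D^*-V_s$ covers date $s$. Also $D^*-V_s\le R^s/p-V_s=U_s\le Q^s$. Proposition~\ref{prop:split}(ii) therefore gives a split at date $s$ with $N_s=V_s$.

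At each date $t\ne s$, use the split of Proposition~\ref{prop:split}(i), for which $N_t=\rho_{U_t}D^*$. Fix $b\ge p$, and take $k$ and $r$ as in \eqref{eq:argmax}. The function
\[
\phi(x):=d_k+r\Bigl(x-\frac1{\pi_k}\Bigr)-\sum_{j\in J_t}\min\{q_j,R_jx\}
\]
is convex, and $1/\pi_k\le1/b\le1/p$. Hence
\begin{align*}
D^*(b)-U_t(b)=\phi(1/b)&\le\max\{\phi(1/\pi_k),\phi(1/p)\}\\
&\le\max\{\underline N_t(p),\,D^*(p)-U_t(p)\},
\end{align*}
where the last step uses $r\le r_s(p)$. As $\underline N_t\ge0$, the same bound holds for $N_t(p)$. So $N_s-N_t$ is at least the integrand in \eqref{eq:closed}, for every $t\ne s$. With Step 1, this proves equality. \hfill$\blacksquare$

\subsection*{Proof of Theorem~\ref{thm:general}}

\paragraph{Step 1. The bound.} Given a feasible family, set $(y_k,n_k,m_k):=(D,N_s,N_t)(\pi_k)$. This point lies in $\mathcal P_{st}$ by Proposition~\ref{prop:split} and $B_t\le U_t$. For $p\in(\pi_{k-1},\pi_k)$ we have
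\begin{gather*}
N_s(p)\le\min\{n_{k-1},V_s(p)\},\qquad N_t(p)\ge m_k,\\
B_t(p)\le U_t(p),\qquad B_s(p)\ge y_k-n_k,\qquad D(p)\le\bar y_k(p).
\end{gather*}
The last inequality holds because $D$ covers every date and lies below $\Rmin/p$. Since $N_s-N_t=B_t-B_s=D-B_s-N_t$, it follows that $N_s(p)-N_t(p)\le h_k(p)$. By \eqref{eq:dcs}, $\Delta\CS_{st}$ is at most the right-hand side of \eqref{eq:program}.

\paragraph{Step 2. Constructing the split at date $s$.} Fix any $(y,n,m)\in\mathcal P_{st}$. Let $B$ be the step function equal to $y_k-n_k$ on $(\pi_{k-1},\pi_k]$. By \eqref{eq:P2} and the fact about step functions, $B$ covers date $s$. Also $B\le y_1-n_1\le Q^s$.

Define $N:=n_1$ on $(0,\pi_1)$, $N(\pi_k):=n_k$, and $N:=0$ above $\pi_K$. For $2\le k\le K$ and $p\in(\pi_{k-1},\pi_k)$, let $N(p):=m_k+h_k(p)$, that is,
\[
N(p)=\min\bigl\{n_{k-1},\ V_s(p),\ n_k+U_t(p)+m_k-y_k,\ n_k+\bar y_k(p)-y_k\bigr\}.
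\]
Each of the four terms is non-increasing in $p$. By \eqref{eq:P1}--\eqref{eq:P3}, each is at least $n_k$ at $p=\pi_k$. So $N$ takes values in $[n_k,n_{k-1}]$ on this interval. Therefore $N$ is non-increasing on $(0,\infty)$ and $0\le N\le V_s$. By Proposition~\ref{prop:split}(ii), $D:=B+N$ has a split at date $s$ with $N_s=N$.

\paragraph{Step 3. The other dates.} By construction, $D$ is non-increasing and $D(\pi_k)=y_k$. For $2\le k\le K$ and $p\in(\pi_{k-1},\pi_k]$,
\begin{equation}\label{eq:twocaps}
D(p)\le\bar y_k(p),\qquad D(p)-U_t(p)\le m_k .
\end{equation}
As $D$ is constant on $(0,\pi_1]$ and zero above $\pi_K$, we get $D\le\Rmin/p$ everywhere.

To check that $D$ covers a date $\tau$, take $a<b$ with $a\in(\pi_{l-1},\pi_l]$. If $b\le\pi_l$, then $g_\tau(a,b)=0$ and monotonicity suffices. If $b>\pi_l$, then $D(a)\ge y_l$ and $g_\tau(a,b)=g_\tau(\pi_l,b)$, so it is enough to show that $D(b)\le y_l-g_\tau(\pi_l,b)$. For $b\le\pi_K$ this follows from \eqref{eq:twocaps}. For $b>\pi_K$ it follows from $D(b)=0$ and $y_l\ge g_\tau(\pi_l,\infty)$.

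Proposition~\ref{prop:split}(i) now provides a split at every date other than $s$, with $N_t=\rho_{U_t}D$ at date $t$. Since $m_k$ is nonnegative and non-increasing in $k$, \eqref{eq:twocaps} gives $N_t\le m_k$ on $(\pi_{k-1},\pi_k]$. Hence $N_s-N_t\ge h_k$ on $(\pi_{k-1},\pi_k)$. This feasible family thus has $\Delta\CS_{st}$ at least $C_{st}$ plus the objective at $(y,n,m)$.

\paragraph{Step 4. Conclusion.} Steps 1--3 prove \eqref{eq:program} with a supremum. For each $p$, $h_k(p)$ is a minimum of affine functions of $(y,n,m)$, with coefficients bounded uniformly in $p$. The objective is therefore concave and continuous. The polytope $\mathcal P_{st}$ is compact, and it is nonempty by Step 1. So the maximum exists, and a feasible family attains it. The same is true with $s$ and $t$ exchanged. Mixtures of these two families are feasible and attain every value in between. \hfill$\blacksquare$

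\subsection*{Proof of Theorem~\ref{thm:noform}}

Let $\Phi(\lambda,\varepsilon)$ be the expression in braces in \eqref{eq:quintic}. To prove \eqref{eq:quintic}, we show that $\CSmax_{10}=\min_\lambda\Phi$. By \eqref{eq:dcs}, $\Delta\CS_{10}=87+\int_1^6X$, where $X:=N_1-N_0=B_0-B_1$. The data satisfy $U_0(p)=10+60/p$ on $[1,6]$ and $S_1(k+1)=U_0(k+1)$ for $k=1,\dots,5$. Put
\[
\psi_k(p):=\frac{60}p-\frac{60}{k+1},\qquad\text{and note that}\qquad\sum_{k=1}^5\frac{60}{k+1}=87 .
\]

\paragraph{Step 1. The bound.} Given a feasible family, let $e_k:=N_1(k)-N_1(k+1)\ge0$. Then
\[
\sum_{k=1}^5e_k\le N_1(1)=D(1)-Q^1\le120-(120-\varepsilon)=\varepsilon .
\]
For $p\in(k,k+1]$ we have $X(p)\le U_0(p)-S_1(p)=\psi_k(p)$. In particular $X(k+1)\le0$. Since $N_0$ and $N_1$ are non-increasing, we also have $X(p)\le X(k+1)+e_k\le e_k$.

Fix $\lambda\in[0,1]$. Use the bound $e_k$ on $(k,k+\lambda]$ and the bound $\psi_k$ on $(k+\lambda,k+1]$. This gives
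\[
\int_k^{k+1}X\le\lambda e_k+60\log\frac{k+1}{k+\lambda}-\frac{60(1-\lambda)}{k+1}.
\]
Summing over $k$ yields $\Delta\CS_{10}\le\Phi(\lambda,\varepsilon)$.

\paragraph{Step 2. Attaining the bound.} The sum $\sum_{k=1}^560/(k+\lambda)$ falls strictly from $137$ to $87$ on $[0,1]$. So there is a unique $\lambda=\lambda(\varepsilon)\in(0,1)$ with
\begin{equation}\label{eq:foc}
\sum_{k=1}^5\frac{60}{k+\lambda}=87+\varepsilon ,
\end{equation}
and it minimizes the convex function $\Phi(\cdot,\varepsilon)$. Set $e_k:=\psi_k(k+\lambda)$, so that $\sum_ke_k=\varepsilon$, and define
\[
N(p):=\sum_{k=1}^5\min\{e_k,\psi_k(p)_+\},\qquad D:=S_1+N .
\]
Because $e_k\le\psi_k(k)$, we have $N(p)=N(k+1)+\min\{e_k,\psi_k(p)\}$ on $(k,k+1]$. We also have $N\le(60/p-10)_+\le V_1$. The curve $S_1$ covers date $1$, so Proposition~\ref{prop:split}(ii) gives a split at date $1$ with $N_1=N$.

For date $0$, note that $D=120$ on $(0,1]$, that $20\le D\le120/p$ on $(1,6]$, and that $D=0$ above $6$. In particular $D\le R^0/p$. We check covering in the cases where $g_0(a,b)>0$.
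\begin{itemize}
\item If $a\le1<b\le6$, then $g_0(a,b)=60-60/b\le120-120/b\le D(a)-D(b)$.
\item If $1<a\le6<b$, then $g_0(a,b)\le10\le D(a)-D(b)$.
\item If $a\le1$ and $b>6$, then $g_0(a,b)\le70\le D(a)-D(b)$.
\end{itemize}
So there is a split at date $0$ with $N_0=\rho_{U_0}D$. On $(k,k+1]$ we have $D-U_0=N-\psi_k\le N(k+1)$ for each $k$, and hence $N_0\le N(k+1)$ there. Thus $X\ge\min\{e_k,\psi_k\}$ on $(k,k+1]$, and every inequality used to bound $\int X$ in Step 1 is tight. This proves \eqref{eq:quintic}.

\paragraph{Step 3. The monodromy of $\lambda(\varepsilon)$ is not solvable.} Put $\mu:=\lambda+3$, $z:=60/(87+\varepsilon)$, and
\[
W(\mu):=\prod_{k=1}^5(\lambda+k)=\mu^5-5\mu^3+4\mu .
\]
Equation \eqref{eq:foc} reads $W(\mu)-zW'(\mu)=0$. At $z=1$ this polynomial is
\[
\mu^5-5\mu^4-5\mu^3+15\mu^2+4\mu-4 .
\]
Modulo $5$ it is the irreducible Artin--Schreier polynomial $\mu^5-\mu+1$. Modulo $3$ it is $(\mu-1)(\mu-2)(\mu^3+\mu^2+2\mu+1)$, and the cubic has no root. By Dedekind's theorem, its Galois group over $\mathbb Q$ contains a $5$-cycle and a $3$-cycle, and so contains $A_5$.

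The Galois group of a separable specialization embeds in the Galois group $G$ of $W-zW'$ over $\mathbb Q(z)$. Hence $G\supseteq A_5$. The monodromy group is the Galois group over $\mathbb C(z)$, which is a normal subgroup of $G$. It is transitive, because $W-zW'$ is linear in $z$ with coprime coefficients and is therefore irreducible over $\mathbb C(z)$. So the monodromy group contains $A_5$ and is not solvable. Since $z$ is a M\"obius function of $\varepsilon$, the same holds for the algebraic function $\lambda(\varepsilon)$.

\paragraph{Step 4. Conclusion.} We use the following theorem \citep{Kho}: \emph{an algebraic function of one complex variable whose monodromy group is not solvable is not representable by quadratures.} The functions representable by quadratures include the constants and the variable. They are closed under arithmetic operations, exponentiation, differentiation and integration, and hence also under logarithms and radicals.

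Suppose that \eqref{eq:quintic} were elementary on an open interval. Two analytic functions on an interval either coincide or are strictly ordered on some subinterval. By induction on the formula, we can therefore pass to a subinterval on which every subexpression is analytic and every maximum or minimum selects a fixed argument. There $\CSmin_{01}$ is representable by quadratures, and so is its derivative. By \eqref{eq:foc} that derivative is $-\lambda(\varepsilon)$, which contradicts Step 3. \hfill$\blacksquare$

\end{document}
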